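\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\set}[1]{{\left\{#1\right\}}}
\newcommand{\abs}[1]{{\left|#1\right|}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\prym}{\mathscr{P}}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\PP}{\mathbb{P}}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}

\title[Prym--Torelli for coverings of elliptic curves]{A short proof of the Prym--Torelli theorem for double coverings of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a double covering of an elliptic curve with $r\geq 6$ branch points is determined by its polarized Prym variety. The polarization defines a pencil, and the covering is recovered by counting the base points at which some member of the pencil has a prescribed tangent hyperplane.
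\end{abstract}

\maketitle

\section{Introduction}

The Prym map assigns a polarized abelian variety to a double covering of curves, and the Torelli problem asks whether this variety determines the covering. For ramified coverings of curves of genus at least $2$, the generic problem was solved in most cases by Marcucci and Pirola (see \cite{MP12}). For coverings of elliptic curves with $r\geq 6$ branch points, Marcucci and Naranjo proved generic injectivity in \cite{MN14}. They use a construction of Del Centina and Recillas for $r=6$, and then infinitesimal methods and a degeneration to make an induction on $r$. Ikeda showed in \cite{Ike20} that the map is in fact injective, and Naranjo and Ortega extended this to base curves of any positive genus (see \cite{NO22}, which builds on \cite{NO19}).

The purpose of this note is to give a simpler proof of the theorem of Marcucci and Naranjo. No generality assumption is needed, so we obtain it in Ikeda's stronger form (the notation is explained in Section \ref{sec:notation}):

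\begin{theorem}
\label{theo:main}
For every even $r\geq 6$ the Prym map
\[
\prym\colon \m{R}_{1,r}\lra \m{A}^{\delta}_{\frac r2}
\]
is injective. In particular, it is generically injective.
\end{theorem}

The polarization of a Prym variety $P$ in the image of $\prym$ is given by a pencil of divisors. For a hyperplane $H\subset T_0P$, let $\nu(H)$ be the number of base points at which some member of the pencil is smooth with tangent hyperplane $H$. The base curve of the covering is naturally embedded in $\PP(T_0P)$. We show that $\nu(H)$ is smaller than its maximum exactly when $H$ is tangent to this curve or contains a branch point. Projective duality then gives back the covering.

The proofs of Ikeda and of Naranjo and Ortega also use the base locus of the pencil. Ikeda applies Andreotti's method \cite{And58} to a special member of the pencil. The main part of his work is to recognize such a member: for this he normalizes the Gauss image of the base locus, one member at a time, and analyses the branch divisor of the resulting map. Naranjo and Ortega show that a quotient of the base locus is birational to a symmetric product of the covering curve, compatibly with the involutions. This suffices for $r=6$. For larger $r$ they need Martens' extension \cite{Mar65} of the Torelli theorem to recover the curve and its involution. The new point here is to use all the members of the pencil at once. Then no member has to be recognized and no Torelli theorem is needed, since both steps are replaced by the elementary count of Lemma \ref{lemma:count}. Beyond the basic properties of double coverings, we use only Riemann's description of the tangent hyperplanes to the theta divisor and the biduality theorem.

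In Section \ref{sec:pencil} we describe the pencil at its base points. These facts are essentially known: the parametrization of the pencil goes back to Mumford \cite{Mum74}, the base locus is described in \cite[Section 1]{NO19} and \cite[Section 4]{Ike20}, and the tangent hyperplanes in \cite[Section 5]{Ike20}. We give short direct proofs of all of them. In Section \ref{sec:proof} we compute $\nu$ and deduce the theorem. The final duality argument is Andreotti's, and it is also the last step in \cite{Ike20}.

\section{Notation and preliminaries}
\label{sec:notation}

All varieties are complex, and $r=2n$ with $n\geq 3$. We fix the following notation and standard facts (see \cite{Mum74} for those on double coverings).

\begin{itemize}
\item $\m{R}_{1,r}$ is the moduli space of double coverings $\pi\colon D\ra E$ of smooth curves with $r$ branch points, where $E$ has genus $1$. Equivalently, it parametrizes the isomorphism classes of triples $(E,\eta,B)$, where $\eta\in\pic^n(E)$ and the branch divisor $B\in\abs{\eta^2}$ is reduced. The curve $D$ has genus $n+1$.

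\item The Prym variety $P$ is the kernel of $\Nm\colon J(D)\ra J(E)$. It is an abelian variety of dimension $n$, on which $J(D)$ induces a polarization of type $\delta=(1,\ldots,1,2)$. We write $\m{A}_n^\delta$ for the corresponding moduli space. A line bundle $L$ representing the polarization is unique up to translation, and $h^0(L)=2$.

\item The map $\pi^*\colon J(E)\ra J(D)$ is injective and dual to $\Nm$, and $\Nm\circ\,\pi^*=2$. Hence the elliptic curve $A:=\pi^*J(E)$ meets every translate of $P$ in exactly $4$ points. Tangent spaces to $P$ and to $\pic^n(D)$ are identified by translation with $T_0P$ and $T_0J(D)=H^0(\omega_D)^*$. The subspaces $T_0A$ and $T_0P$ are the invariant and the anti-invariant part of $T_0J(D)$ for the covering involution.

\item The invariant and anti-invariant parts of $\pi_*\omega_D$ are $\m{O}_E$ and $\eta$. Thus the anti-invariant forms make up a hyperplane $H^0(\eta)\subset H^0(\omega_D)$, which restricts isomorphically onto $(T_0P)^*$. Their divisors are the $\pi^*H$ with $H\in\abs{\eta}$. Since $H^0(\m{O}_E(-x))=0$, a form vanishing on a fibre $\pi^*x$ is anti-invariant.

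\item Accordingly, we identify the divisors $H\in\abs{\eta}$ with the hyperplanes of $T_0P$. As $n\geq3$, the system $\abs{\eta}$ embeds $E$ in the space $\PP(T_0P)$ of lines of $T_0P$. The image is the semicanonical curve $E_\eta$.

\item $\Theta\subset\pic^n(D)$ is the divisor of effective classes. It is irreducible and ample. For $G$ effective of degree $n$ we have $h^0(\m{O}_D(G))=h^0(\omega_D(-G))$. By Riemann's theorem (see \cite[Chapter VI, \S 1]{ACGH}), $\Theta$ is smooth at $[G]$ if and only if this number is $1$, and then its tangent hyperplane is the kernel of a non-zero form vanishing on $G$.

\item An effective divisor $F$ on $D$ is \emph{simple} if it contains no fibre $\pi^*x$. For $F$ simple and $H$ effective on $E$ we have
\begin{equation}
\label{eq:simple}
F\leq\pi^*H \iff \pi_*F\leq H.
\end{equation}
Indeed, $F$ involves at most one point over each $x\in E$, and with multiplicity at most $1$ if $x\in B$.
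\end{itemize}

\section{The pencil and its base points}
\label{sec:pencil}

In this section we express the pencil in terms of $\Theta$. Fix $m\in\pic^n(D)$. For $a\in A$, let $\Xi_a$ be the pullback of $\Theta$ under the map
\[
P\lra\pic^n(D),\qquad z\mapsto m+z+a.
\]
Being irreducible and ample, $\Theta$ contains no fibre of the norm map. So $\Xi_a$ is a divisor, and $L:=\m{O}_P(\Xi_0)$ represents the polarization.

\begin{lemma}
\label{lemma:pencil}
The members of $\abs{L}$ are the divisors $\Xi_a$, $a\in A$. In particular, $z\in P$ is a base point of $\abs{L}$ if and only if $m+z+A\subset\Theta$.
\end{lemma}

\begin{proof}
Since $\pi^*$ is dual to $\Nm$, the line bundle $\m{O}(t_a^*\Theta-\Theta)$ is a pullback under the norm map, so it is trivial on $m+P$. Hence $a\mapsto\Xi_a$ is a morphism $A\ra\abs{L}\simeq\PP^1$. The ample divisor $\Theta$ meets every curve $m+z+A$, so the $\Xi_a$ cover $P$. Therefore the morphism is not constant, and so it is surjective.
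\end{proof}

We are thus led to study the translates of $A$ contained in $\Theta$. Every class of degree $1$ on $E$ is the class of a point, so each effective divisor $F$ of degree $n-2$ on $D$ gives such a translate, namely
\[
A_F:=\set{[F+\pi^*x] \mid x\in E}.
\]

\begin{lemma}
\label{lemma:translates}
Every translate of $A$ contained in $\Theta$ is of the form $A_F$. Moreover:
\begin{enumerate}
\item \label{item:singular} if $F$ is not simple, then $\Theta$ is singular at every point of $A_F$;
\item \label{item:smooth} if $F$ is simple, then $\Theta$ is smooth along $A_F$, and its tangent hyperplanes at the points of $A_F$ are exactly the kernels of the anti-invariant forms with divisor $\pi^*H$, where $H\in\abs{\eta}$ and $\pi_*F\leq H$;
\item \label{item:unique} if $F$ is simple and $A_{F'}=A_F$, then $F'=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a translate of $A$ contained in $\Theta$. The norm is not constant on it, so it contains the class of an effective divisor $G$ with $\pi_*G\notin\abs{\eta}$. We claim that some non-zero anti-invariant form vanishes on $G$. If $h^0(\omega_D(-G))\geq2$, this holds because the anti-invariant forms have codimension $1$. Otherwise $\Theta$ is smooth at $[G]$, and the form defining its tangent hyperplane annihilates $T_0A$, so it is anti-invariant. Thus $G\leq\pi^*H$ for some $H\in\abs{\eta}$. If $G$ were simple, \eqref{eq:simple} would give $\pi_*G=H$, as both have degree $n$. This contradicts the choice of $G$. Hence $G=F+\pi^*x$ for some $F$ and $x$, and the translate is $A_F$.

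\eqref{item:singular} If $\pi^*y\leq F$, then $h^0(\m{O}_D(F+\pi^*x))\geq h^0(\m{O}_E(x+y))=2$ for all $x\in E$.

\eqref{item:smooth} A non-zero form vanishing on $\pi^*x$ is anti-invariant, so its divisor is $\pi^*H$ with $H\in\abs{\eta}$ and $x\leq H$. By \eqref{eq:simple} applied to $H-x$, it vanishes on $F+\pi^*x$ if and only if $\pi_*F+x\leq H$. Exactly one $H\in\abs{\eta}$ satisfies this condition, because $\eta(-\pi_*F-x)$ has degree $1$. So $\Theta$ is smooth at $[F+\pi^*x]$, and this $H$ gives its tangent hyperplane. Every $H\geq\pi_*F$ in $\abs{\eta}$ occurs: take for $x$ a point of $H-\pi_*F$.

\eqref{item:unique} Choose $x'\in E$ outside the support of $\pi_*F$. For some $x\in E$ the divisors $F'+\pi^*x'$ and $F+\pi^*x$ are linearly equivalent. By \eqref{item:smooth} their class has $h^0=1$, so they are equal. The choice of $x'$ forces $x=x'$, and then $F'=F$.
\end{proof}

\section{Proof of the theorem}
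\label{sec:proof}

For a hyperplane $H\subset T_0P$, recall that $\nu(H)$ is the cardinality of the set of base points $z$ of $\abs{L}$ such that some $\Xi\in\abs{L}$ is smooth at $z$ with $T_z\Xi=H$. Translating $L$ only translates this set, so the function $\nu$ depends only on the polarized abelian variety $P$.

\begin{lemma}
\label{lemma:count}
For every $H\in\abs{\eta}$ we have $\nu(H)\leq 2^n\binom n2$. Equality holds if and only if the divisor $H$ is reduced and disjoint from $B$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lemma:pencil} and \ref{lemma:translates}, the base points are the $z\in P$ such that $m+z$ lies on some $A_F$, and each $A_F$ accounts for $4$ of them. Fix such $z$ and $F$. As $a$ runs through $A$, the divisor $\Xi_a$ runs through $\abs{L}$ and the point $m+z+a$ runs through $A_F$. A local equation of $\Theta$ at this point pulls back to a local equation of $\Xi_a$ at $z$. So, if $F$ is not simple, all the members of $\abs{L}$ are singular at $z$. If $F$ is simple, they are all smooth at $z$, since a non-zero anti-invariant form is non-zero on $T_0P$, and their tangent hyperplanes are exactly the $H\geq\pi_*F$. Distinct simple divisors give distinct, hence disjoint, translates $A_F$. Therefore
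\begin{equation}
\label{eq:nu}
\nu(H)=4\cdot\#\set{F \text{ simple of degree } n-2 \mid \pi_*F\leq H}.
\end{equation}

Write $H=x_1+\dots+x_n$ and $\pi^*x_i=p_i^++p_i^-$. Every $F$ in \eqref{eq:nu} is of the form $\sum_{i\in I}p_i^{\varepsilon_i}$ for some choice of a subset $I\subset\set{1,\ldots,n}$ with $n-2$ elements and of signs $\varepsilon_i$, $i\in I$. There are $2^{n-2}\binom n2$ choices, which proves the inequality. If $H$ is reduced and disjoint from $B$, the $2n$ points $p_i^\pm$ are distinct. Then the choices give distinct simple divisors, and equality holds.

Otherwise we may assume that $x_1\in B$ or $x_1=x_2$. Since $n\geq 3$, there is a choice with $1\in I$ and $2\notin I$. A second choice gives the same divisor: in the first case change the sign $\varepsilon_1$, and in the second replace the index $1$ by $2$, with the appropriate sign. So the inequality is strict.
\end{proof}

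\begin{proof}[Proof of Theorem \ref{theo:main}]
For a closed irreducible subvariety $X$ of a projective space, let $X^\vee$ be its dual variety, that is, the closure of the set of hyperplanes tangent to $X$ at a smooth point. The biduality theorem states that $(X^\vee)^\vee=X$ (see \cite[Chapter 1, Theorem 1.1]{GKZ}). Regard $B$ as a subset of $E_\eta\subset\PP(T_0P)$. By Lemma \ref{lemma:count},
\[
\Delta:=\set{H \;\Big|\; \nu(H)<2^n\tbinom n2}=E_\eta^\vee\cup\bigcup_{b\in B}b^\vee .
\]
Each $b^\vee$ is a hyperplane of $\abs{\eta}\simeq\PP^{n-1}$. The variety $E_\eta^\vee$ is an irreducible hypersurface, being the image of the $\PP^{n-3}$-bundle $\set{(x,H)\mid 2x\leq H}$ over $E$ under a map with finite fibres. It is not a hyperplane, because its dual is the curve $E_\eta$. Hence $E_\eta$ is the dual of the only non-linear irreducible component of $\Delta$, and the points of $B$ are the duals of the other components.

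Now let $P\ra P'$ be an isomorphism between the polarized Prym varieties of $(E,\eta,B)$ and $(E',\eta',B')$. Its differential identifies the two functions $\nu$, and hence the two sets $\Delta$. So it induces a projective isomorphism $\PP(T_0P)\ra\PP(T_0P')$ which maps $E_\eta$ onto $E'_{\eta'}$ and $B$ onto $B'$. As $\eta$ and $\eta'$ are the restrictions of $\m{O}(1)$, the two triples are isomorphic, and so are the two coverings.
\end{proof}

The spaces $\m{R}_{1,6}$ and $\m{A}_3^\delta$ are both irreducible of dimension $6$, so we also recover the following result of \cite{MN14}.

\begin{cor}
The Prym map $\prym\colon\m{R}_{1,6}\ra\m{A}_3^\delta$ is birational.
\end{cor}

\begin{rmk}
For $r=6$ the general value of $\nu$ is $24$, and $\Delta$ is the union of six lines and the sextic dual to a plane cubic. For $r=4$ the only divisor in \eqref{eq:nu} is $F=0$, so $\nu$ is constant and carries no information. In that case the theorem fails, since $\dim\m{R}_{1,4}=4>3=\dim\m{A}_2^\delta$.
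\end{rmk}

\end{document}
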